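\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CPbar}[1]{\#^{#1}\overline{\mathbb{CP}^2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Slicing degree of positive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qin proved that the slicing degree of a Floer thin knot is at least $4\tau$, with equality for $T_{2,2g+1}$. Using instantons, we prove a lower bound that is read from the twist regions of a diagram. It shows that the slicing degree of every positive knot of genus $g$ and unknotting number $u$ lies between $u/3g$ and $4u$. For positive two-bridge knots it lies between $u$ and $4u$, and we compute it exactly in an explicit range. We also obstruct equality in Qin's bound. Of the eight prime knots with at most nine crossings left open by Qin, we settle four: $9_{35}$ has slicing degree $8$, and $9_{13}$, $9_{38}$, $9_{49}$ have slicing degree $9$.
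\end{abstract}
\maketitle

\section{Introduction}

One strategy for finding an exotic $\CPbar{n}$ looks for two knots with a common surgery, only one of which bounds a disk of the corresponding self-intersection in the standard manifold \cite{MP,Qin}. This requires knowing which self-intersections occur. A knot is \emph{$k$-slice} if it bounds a disk of self-intersection $-k$ in a punctured $\CPbar{n}$ for some $n$.

\begin{definition}[\cite{Nak,Qin}]
The \emph{slicing degree} $sd_+(K)$ is the least $k\ge0$ for which $K$ is $k$-slice.
\end{definition}

Crossing changes give $sd_+(K)\le 4u(K)$, where $u$ is the unknotting number. In the other direction, Qin \cite[Theorem 1.6]{Qin} proved that
\begin{equation}\label{eq:qin}
sd_+(K)\ge 4\tau(K)\qquad\text{for every Floer thin knot }K,
\end{equation}
with equality for $T_{2,2g+1}$. For these torus knots the lower bound also follows from the classification of surgeries that bound negative-definite manifolds \cite{OS12}. On a knot of genus $g$, the obstructions of \cite{Qin} from Khovanov and knot Floer homology give at most $4g$. The singular instanton invariant of Daemi and Scaduto \cite{DS}, also used in \cite{Qin}, gives at most $8$ on double twist knots.

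Our lower bound is read from a diagram. A \emph{twist region} is a chain of one or more crossings, joined by bigons, in which the two strands are oppositely oriented. Two twist regions are \emph{interleaved} if the knot visits them alternately.

\begin{theorem}\label{thm:main}
Let $m,n\ge1$. Suppose that a diagram of $K$ with $c_-$ negative crossings contains two interleaved twist regions, consisting of at least $2m$ and at least $2n$ positive crossings. Then
$$
sd_+(K)\ge \frac{4mn-1}{m+n-1}-4c_- .
$$
\end{theorem}

Consequently, the slicing degree and the unknotting number of a positive knot control each other.

\begin{theorem}\label{thm:positive}
Every nontrivial positive knot $K$ satisfies
$$
\frac{u(K)}{3g(K)}\le sd_+(K)\le 4u(K).
$$
In particular, $u(K)\le\frac32\, sd_+(K)^2$.
\end{theorem}

For two-bridge knots the genus drops out. The nontrivial positive two-bridge knots are the knots $K(a_1,b_1,\dots,a_g,b_g)$ with continued fraction $2a_1-1/(2b_1-\cdots-1/2b_g)$ and all $a_i,b_i\ge1$. They are thin with $\tau=g$, and $T_{2,2g+1}$ is the case where all entries are $1$.

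\begin{theorem}\label{thm:bridge}
Let $K=K(a_1,b_1,\dots,a_g,b_g)$ be a positive two-bridge knot. Then
$$u(K)<sd_+(K)\le 4u(K).$$
If $n=a_1+\dots+a_g$ and $b_g\ge 4n^2-5n+3$, then $sd_+(K)=4n$.
\end{theorem}

The basic case is that of pretzel knots.

\begin{theorem}\label{thm:pretzel}
For odd integers $p,q\ge3$,
$$
sd_+(P(p,q,1))\ge 2+\frac{2pq}{p+q},\qquad
sd_+(P(p,q,3))\ge \frac{8}{\frac1p+\frac1q+\frac13}.
$$
\end{theorem}

The proof uses the argument of Fintushel--Stern \cite{FS} and Furuta \cite{Fur}, in the cylindrical-end form of Hedden and Kirk \cite{HK}. The new step is to replace the twisting in two columns by $+2$-surgeries. The resulting $3$-manifold does not depend on $p$ and $q$, and its Chern--Simons invariants can be listed by hand.

Next we obstruct equality in \eqref{eq:qin}. Write $\Sigma(K)$ for the double branched cover.

\begin{theorem}\label{thm:equality}
Let $K$ be a quasi-alternating knot with $sd_+(K)=4\tau(K)$. If $\Sigma(K)$ bounds a positive-definite $4$-manifold $X$ with $b_2(X)=r$, then the intersection lattice of $X$ embeds in $\Z^r\oplus\langle2\rangle^n$ for some $n$.
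\end{theorem}

This method goes back to \cite{CL,Ow,OS16} for crossing changes and immersed disks, and to \cite{KMRS} for null-homologous disks. The case $\tau=0$ is the obstruction of Brod \cite[Theorem B]{Brod}.

Finally, Qin found the slicing degree of all but eight prime knots with at most nine crossings. Combining the lower bounds above with new disks, we settle half of the remaining cases; see Table \ref{table}.

\begin{theorem}\label{thm:small}
We have
$$sd_+(9_{35})=8,\qquad sd_+(9_{13})=sd_+(9_{38})=sd_+(9_{49})=9.$$
Moreover, $sd_+(7_4)\ge6$ and $sd_+(9_{10})\ge10$.
\end{theorem}

We do not determine the exact values for $7_4$, $8_{18}$, $9_5$ and $9_{10}$. We also do not know whether $sd_+(K(m,n))=4\min(m,n)$ for all $m,n\ge1$, or whether the factor $3g(K)$ in Theorem \ref{thm:positive} can be replaced by a constant.

\medskip
{\bf Organization of the paper.} Section \ref{basic} treats twisting and crossing changes. Section \ref{lower} proves Theorems \ref{thm:pretzel} and \ref{thm:equality}. Section \ref{positive} deduces Theorems \ref{thm:main}--\ref{thm:bridge}, and Section \ref{small} proves Theorem \ref{thm:small}.

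{\bf Conventions.} We work with smooth oriented manifolds and smooth disks. The right-handed trefoil has $sd_+=4$ and $\sigma=-2$. Positive parameters of odd pretzel knots and of $K(a_1,\dots,b_g)$ give positive crossings. Tabulated knots are taken with $\sigma\le0$.

\section{Basic properties}\label{basic}

We use the following standard fact throughout.

\begin{lemma}[{\cite[Lemma 2.8]{Nak}}]\label{lem:twist}
Suppose that $K$ is obtained from a $k$-slice knot by a right-handed full twist along an unknot with linking number $d$. Then $K$ is $(k+d^2)$-slice.
\end{lemma}

Twisting along a meridian shows that a $k$-slice knot is $(k+1)$-slice. If $K_+$ and $K_-$ differ at one crossing, which is positive in $K_+$, then the cases $d=0$ and $d=2$ give
\begin{equation}\label{eq:crossing}
sd_+(K_-)\le sd_+(K_+)\le sd_+(K_-)+4 .
\end{equation}

The double twist knot $K(m,n)$ is the pretzel knot $P(2m-1,2n-1,1)$. The next lemma reduces general diagrams to this case. Simplifying positive diagrams in this way is an idea of Przytycki and Taniyama \cite{PT}.

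\begin{lemma}\label{lem:reduce}
Suppose that a knot diagram has interleaved twist regions $R$ and $S$, consisting of $p$ and $q$ positive crossings. By changing crossings outside $R$ and $S$, one can obtain $K(m,n)$ for some $m\ge p/2$ and $n\ge\lfloor q/2\rfloor$.
\end{lemma}

\begin{proof}
Enclose $R$ and $S$ in balls. Their complement is $S^2\times[0,1]$, and the projection sphere meets it in an equatorial annulus. The rest of the knot consists of four arcs $\ell_1,\dots,\ell_4$, numbered along the knot so that $\ell_1$ runs from $R$ to $S$. Choose the crossings outside $R$ and $S$ so that the height decreases along $\ell_1,\ell_2,\ell_3,\ell_4$ in turn.

Each arc is then monotone in height and lies in its own layer. A homotopy of its projection in the annulus therefore lifts to an isotopy. So the four arcs can be made into a braid in $S^2\times[0,1]$, with the annulus separating $\ell_1\cup\ell_2$ from $\ell_3\cup\ell_4$. Use this braid to identify the two four-punctured boundary spheres.

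Let $c_R$ and $c_S$ be the circles around the two twist regions, drawn on these spheres. The ends of $\ell_1$ and $\ell_2$ lie at the same end of $R$, so $c_R$ is the equator. The circle $c_S$ separates $\{\ell_2,\ell_3\}$ from $\{\ell_4,\ell_1\}$ and meets the equator twice. Give $c_R$ slope $\infty$ and $c_S$ slope $0$.

The curve that separates the two strands of the rational tangle $R$ meets $c_R$ twice and divides the punctures as $c_S$ does. Its slope is therefore an even integer. Likewise, the slope of $S$ is the reciprocal of an even integer. Hence the knot is $K(m,n)$ for some integers $m,n$, and $c_R$, $c_S$ encircle its twist regions of $2m$ and $2n$ crossings respectively.

The integer $n$ is the linking number of the oriented smoothing at $R$. The component containing $\ell_1\cup\ell_2$ passes under the other component only inside $S$, where it does so at every second crossing. Thus $n\ge\lfloor q/2\rfloor$. Similarly, $m$ is the linking number of the oriented smoothing at $S$, so $2m-p$ is a signed count of crossings outside $R$ and $S$. Making the height increase instead reverses this count, and the rest of the argument still applies. One of the two choices has $2m\ge p$.
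\end{proof}

\section{Lower bounds}\label{lower}

In the first two subsections, $T$ is one of the tuples $(1)$, $(3)$, $(1,1,1)$, and $r$ is the sum of its entries. We consider the pretzel knot
$$K=P(p_1,p_2,T),\qquad p_j=2m_j-1\ge3,$$
and an integer $k>2r$.

\subsection{Instantons}
Let $K_0=P(-1,-1,T)$, and let $c_1,c_2$ be circles around its first two columns. The link $K_0\cup c_1\cup c_2$ has zero linking numbers. Let $\mu_j,\lambda_j$ be the meridian and longitude of $c_j$, and put $\gamma_j=\mu_j\lambda_j^{m_j}$. Surgery on $c_1,c_2$ with slopes $\gamma_1,\gamma_2$ turns $K_0$ into $K$.

Let $V$ be the trace of $K_0\cup c_1\cup c_2$ with framings $k,2,2$, and let $Y=\partial V$. Let $\xi\in H^2(V;\Z)$ take the values $0,1,1$ on the three handles.

On each manifold to which we extend or restrict $\xi$, we use the bundle $\mathcal L\oplus\C$ with $c_1(\mathcal L)=\xi$. Connections have fixed determinant, and gauge transformations have determinant one. The words \emph{flat} and \emph{instanton} refer to the adjoint connection. The \emph{energy} of a connection $A$ is $-\int p_1(\ad A)$, so a bubble has energy at least $4$. A connection that is flat on the ends and preserves line bundles with Chern classes $z$ and $\xi-z$ has energy $-(\xi-2z)^2$.

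Let $\theta$ be the flat connection on $Y$ that preserves the given splitting. Then $\ad\theta=\R\oplus\C_\chi$, where the character $\chi$ is $1$ on the meridian of $K_0$ and $-1$ on $\mu_1,\mu_2$. For a flat connection $\zeta$ on $Y$, let $\cs(\zeta)\in\R/4\Z$ be the energy of a connection on $[0,1]\times Y$ from $\zeta$ to $\theta$. It takes finitely many values. Let $\epsilon\in(0,4]$ be the least positive number that represents one of them.

\begin{proposition}\label{prop:gap}
If $K$ is $k$-slice, then
$$\frac1{2p_1}+\frac1{2p_2}\ge\epsilon .$$
If equality holds, then some flat connection on $Y$ has trivial adjoint holonomy along $\gamma_1$ and $\gamma_2$.
\end{proposition}

We use three standard facts. Let $X$ be a connected negative-definite $4$-manifold with $b_1(X)=0$ and cylindrical ends on rational homology spheres. A flat connection is \emph{nondegenerate} if its adjoint $H^1$ vanishes. See \cite[Section 2]{HK}, \cite[Chapters 3--5]{Don02} and \cite{MMR}, and also \cite[Section 2]{KM} for (i).
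\begin{enumerate}
\item[(i)] Fix nondegenerate limits and a generic metric. The instantons that are not flat, and whose adjoint connections preserve no real line subbundle, form a manifold whose dimension is the index. A reducible instanton with stabilizer $S^1$ and index $1$ has, after a local perturbation, a neighborhood $[0,1)$ in the moduli space.
\item[(ii)] A sequence of instantons with fixed limits and energy has a subsequence that converges, without loss of energy, to an instanton on $X$ together with bubbles and chains of instantons on the cylinders. Suppose that there are no bubbles and that all breaks occur at nondegenerate flat connections. Then the index is the sum of the indices of the pieces and of the dimensions of the adjoint $H^0$ at the breaks.
\item[(iii)] Suppose that $X$ has three ends. Let $A_0$ preserve $\mathcal L\oplus\C$, with limit $\R\oplus\C_\chi$ and $H^*(\partial X;\C_\chi)=0$. Then the index of $A_0$ is $-2\xi^2-\rho(\partial X,\chi)$.
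\end{enumerate}
Here $\rho$ is the Atiyah--Patodi--Singer invariant \cite{APS}, normalized so that $\rho(\partial C,\chi)=\sign_\chi C-\sign C$ whenever $\chi$ extends over a $4$-manifold $C$.

\begin{proof}[Proof of Proposition \ref{prop:gap}]
\emph{Step 1: the manifold.} The exterior $E$ of the disk is negative-definite with boundary $S^3_k(K)$. The group $H_1(E)$ is finite and generated by the meridian; see \cite[Section 3.2]{Qin}.

Attach $2$-handles to $V$ along $\gamma_1$ and $\gamma_2$, framed by the tori on which they lie. The intersection form becomes
$$
\langle k\rangle\oplus\begin{pmatrix}2&1\\1&m_1\end{pmatrix}\oplus\begin{pmatrix}2&1\\1&m_2\end{pmatrix}.
$$
The boundary becomes $S^3_k(K)\#L_1\#L_2$, where $L_j$ is the lens space of order $p_j$ given by the Hopf link with framings $2,m_j$. Add two $3$-handles and remove $V$. This gives a cobordism $Z$ from $Y$ to $S^3_k(K)\sqcup L_1\sqcup L_2$. In terms of the $2$-handles, $H_2(Z;\Q)$ has the orthogonal basis $h_j=[\gamma_j]-\frac12[c_j]$, with $h_j^2=p_j/2$. So
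$$X=E\cup(-Z)$$
is negative-definite, with boundary $Y\sqcup-L_1\sqcup-L_2$. The group $H_1(X)$ is finite and generated by the meridian of $K_0$.

Extend $\xi$ to take the value $0$ on the new $2$-handles. It vanishes on $S^3_k(K)$, so it extends by zero over $E$. Since $\xi(h_j)=-\frac12$, on $X$ we have
$$-\xi^2=\frac1{2p_1}+\frac1{2p_2}.$$
Let $A_0$ be the instanton that preserves $\mathcal L\oplus\C$. Let $\mathcal M$ be the moduli space of instantons with the same limits and energy as $A_0$.

\emph{Step 2: reducibles.} Let $A$ be an instanton on $X$ with limit $\theta$ on $Y$, any limits on the lens spaces, and energy at most $-\xi^2$. We claim that either $A$ is gauge equivalent to $A_0$, or (i) applies to $A$.

First, $A$ is not flat, because $\gamma_1$ is null-homotopic in $X$ while $\chi(\gamma_1)=-1$. Suppose that $\ad A$ preserves a real line subbundle. Its holonomy around the meridian of $K_0$ is trivial, because that of $\ad\theta$ is. This meridian generates $H_1(X)$, so the line bundle is trivial and $A$ is reducible.

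One summand of $A$ then has a Chern class $z$ that vanishes on $Y$. The class $z|_Z$ extends by zero over $V$, so $t_j=z(h_j)$ is an integer. The energy of $A$ is
$$
\frac{(1+4t_1)^2}{2p_1}+\frac{(1+4t_2)^2}{2p_2}-4(z|_E)^2 .
$$
This exceeds $-\xi^2$ unless $z$ is torsion. A torsion class that vanishes on $Y$ is zero, since $H_1(Y)\to H_1(X)$ is onto. This proves the claim.

\emph{Step 3: the index.} Let $C$ be the cobordism from $Y_0=\mathbb{RP}^3\#\mathbb{RP}^3$ to $Y$ given by the handle along $K_0$. It has signature $1$, and $\rho(Y_0,\chi)=0$ by symmetry. The double cover of $Y_0$ defined by $\chi$ is $S^1\times S^2$, so $H_1(Y_0;\C_\chi)$ and $H_2(Y_0;\C_\chi)$ are one-dimensional. The knot $K_0$ represents a commutator of the two generators of $\pi_1(Y_0)$, which is nonzero in $H_1(Y_0;\C_\chi)$.

It follows that $H_1(C;\C_\chi)=0$ and that $H_2(C;\C_\chi)\cong\C$ comes from $Y_0$. Hence $\sign_\chi C=0$, and
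$$\C\cong H_2(C,\partial C;\C_\chi)\cong H_1(Y_0;\C_\chi)\oplus H_1(Y;\C_\chi).$$
So $H_*(Y;\C_\chi)=0$, the connection $\theta$ is nondegenerate, and $\rho(Y,\chi)=-1$.

For the lens spaces we use \cite[Theorem 6.7]{CF}. For surgery on a Hopf link with linking matrix $\Lambda$, and a character sending the meridians to $e^{2\pi is_1},e^{2\pi is_2}$ of the same order with $0<s_1,s_2<1$, it gives
$$\rho=-\Lambda_{12}-\sign\Lambda+2\sum_{a,b}(1-s_a)s_b\Lambda_{ab}.$$
For $L_j$, orient the link so that $\Lambda_{12}=-1$. Up to conjugation, $(s_1,s_2)=(m_j,1)/p_j$. Thus
$$\rho(L_j,\chi)=1-2+2\Big(1-\frac{m_j}{p_j}\Big)=-\frac1{p_j}.$$
By (iii), the index of $A_0$ is
$$\frac1{p_1}+\frac1{p_2}-\Big(-1+\frac1{p_1}+\frac1{p_2}\Big)=1 .$$

\emph{Step 4: compactness.} Suppose that the proposition fails. Then either $-\xi^2<\epsilon$, or $-\xi^2=\epsilon$ and the bundle over $X$ has no flat connection. Apply (ii) to a sequence in $\mathcal M$, and let $A$ be the limit on $X$. A bubble, or a nontrivial chain on the end $Y$, carries energy at least $\epsilon$. This would leave $A$ with negative energy in the first case, and with zero energy in the second. So neither occurs.

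Suppose that the sequence breaks on a lens space. Flat connections there are nondegenerate and have $\dim H^0\ge1$. A non-flat instanton on $\R\times L_j$ with the round product metric is irreducible. It is regular, since it lifts to an instanton on $S^4$, so by translation its index is at least $1$. Therefore $A$ has index at most $-1$. Its energy is less than $-\xi^2$, so this contradicts Step 2 and (i).

Hence $\mathcal M$ is compact. By Step 2 and (i), after perturbation it is a compact $1$-manifold with exactly one boundary point. This is impossible.
\end{proof}

\subsection{Chern--Simons invariants}
Let $N\in\{3,5\}$ be the number of columns, and read indices modulo $N$. Let $x_j$ be the meridian of the top arc joining columns $j$ and $j+1$, and write $x=x_0$. The two bottom arcs at column $j$ have meridians $d_jx_jd_j^{-1}$ and $d_jx_{j-1}d_j^{-1}$, where
$$
d_j=\mu_jx_j\quad(j=1,2),\qquad d_j=(x_{j-1}x_j^{-1})^{n}x_j\quad(j\ge3,\text{ with $2n-1$ crossings}).
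$$
For $j=1,2$ we have $\lambda_j=x_jx_{j-1}^{-1}$. The group of $K_0\cup c_1\cup c_2$ is generated by the $x_j$ and $\mu_1,\mu_2$, subject to $[\mu_j,\lambda_j]=1$ and
\begin{equation}\label{eq:rel}
d_jx_{j-1}d_j^{-1}=d_{j+1}x_{j+1}d_{j+1}^{-1}\qquad\text{for all }j.
\end{equation}
Following $K_0$ once around gives the longitude that commutes with $x$:
\begin{equation}\label{eq:long}
\lambda=(d_1^{-1}d_2d_3^{-1}\cdots d_N^{-1})(d_1d_2^{-1}d_3\cdots d_N).
\end{equation}

Call an $SU(2)$ representation of this group \emph{admissible} if $\mu_j^2\lambda_j=-1$ for $j=1,2$. The class $\xi|_Y$ is dual to the cores of the surgeries on $c_1,c_2$. So flat connections on $Y$ correspond to admissible representations with $x^k\lambda=1$. The connection $\theta$ is abelian, with $x=1$.

Take a piecewise smooth path of admissible representations from $\theta$ to $\zeta$. Conjugate it so that $x=e^{\pi i\alpha}$ and $\lambda=e^{\pi i\beta}$, with $\alpha=0$ at $\theta$. In our normalization, the formula of Kirk and Klassen \cite[Theorem 4.2]{KK} reads
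\begin{equation}\label{eq:KK}
\cs(\zeta)=2\int\alpha\,d(k\alpha+\beta)\pmod 4 .
\end{equation}
Its proof is a computation in the surgery solid torus of $K_0$, since the Chern--Weil form vanishes on the rest of $[0,1]\times Y$. It therefore applies to our projectively flat connections. The overall sign depends only on orientation conventions, and it is fixed by the direct calculation of type (A) below.

We also use the description of the irreducible representations of the right-handed trefoil group \cite{Kl}. Up to conjugacy they form an arc, parametrized by $\alpha\in(\frac16,\frac56)$, which tends to an abelian representation at $\alpha=\frac16$. On this arc the sixth power of the meridian times the longitude is $-1$.

\begin{lemma}\label{lem:cs}
Every flat connection on $Y$ has one of the following types, with the stated value of $\cs$ for some integer $l$.
\begin{center}
\begin{tabular}{lll}
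{\rm(A)} & any $T$: & $4l^2/k$;\\
{\rm(B)} & any $T$: & $l^2/(k-2r)$, with $l$ odd;\\
{\rm(C)} & $T=(3)$: & $4l^2/k-1/6$;\\
{\rm(D)} & $T=(1,1,1)$: & $l^2/(k-6)+1/6$, with $l$ odd.
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Type (A) consists of the abelian connections. Such a connection extends over $V$ preserving line bundles with classes $z$ and $\xi-z$. If $z$ takes the values $l,t_1,t_2$ on the handles, then
$$\cs=(\xi-2z)^2-\xi^2=\frac{4l^2}{k}+\sum_j 2t_j(t_j-1)\equiv\frac{4l^2}k\pmod4 .$$

Now consider a non-abelian flat connection, and identify $SU(2)$ with the unit quaternions. For $j=1,2$, admissibility says that $\mu_j^2x_j=-x_{j-1}$. The $x_j$ are conjugate, so
$$\tr\mu_j\cdot\tr d_j=\tr(\mu_j^2x_j)+\tr x_j=0 .$$
If $\tr d_j=0$, then admissibility says that conjugation by $d_j$ exchanges $x_{j-1}$ and $x_j^{-1}$. Otherwise $\mu_j^2=-1$, $x_{j-1}=x_j$, and $x_j$ is not central.

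Suppose that $\tr d_2=0$ and $\tr d_1\ne0$. Then \eqref{eq:rel} with $j=1$ gives $\mu_1x_1\mu_1^{-1}=x_1^{-1}$. Hence $d_1^2=-1$, a contradiction. The opposite case is symmetric. Two cases remain.

\emph{Case I: $\tr d_1=\tr d_2=0$.} Put $y=x_2^{-1}$ and $f=d_2^{-1}d_1$, so that $fxf^{-1}=y^{-1}$. The relations \eqref{eq:rel} with $j=2$ and $j=N$ become
$$d_3x_3d_3^{-1}=y,\qquad d_Nx_{N-1}d_N^{-1}=x^{-1}.$$
For $T=(1)$ they say that $y=x$. For $T=(1,1,1)$, together with the remaining relations, they say that $x_4=x^{-1}$, $x_3=x$ and $y=x$. For $T=(3)$ they say that $xyx=yxy$, so either $y=x$, or $x,y$ define an irreducible representation of the trefoil group. Conversely, any $x,y$ satisfying these conditions, with traceless $d_1,d_2$ such that $fxf^{-1}=y^{-1}$, define an admissible representation.

Type (B) is the case $y=x$. Then \eqref{eq:long} gives $\lambda=d_1^{-1}d_2\,x^r\,d_1d_2^{-1}\,x^{-r}$. If $x$ is not central, then $f$ is traceless because it inverts $x$, so $d_1$ and $d_2$ anticommute. If $x$ is central, then the commutator $\lambda=x^{-k}$ is central and nontrivial, so again they anticommute. In both cases
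\begin{equation}\label{eq:B}
d_1\perp d_2,\qquad x=e^{\pi\alpha v}\ \text{ for a unit vector }v\in\operatorname{span}(d_1,d_2),\qquad \lambda=-x^{-2r}.
\end{equation}
Thus $l=(k-2r)\alpha$ is an odd integer. To build a path from $\theta$, first keep $x=1$ and rotate $d_2$ until it is orthogonal to $d_1$. This contributes nothing to \eqref{eq:KK}. Then vary $\alpha$ in \eqref{eq:B}, so that $d\beta=-2r\,d\alpha$. We get $\cs=(k-2r)\alpha^2=l^2/(k-2r)$.

Type (C) is the case where $T=(3)$ and $x,y$ do not commute. Conjugation by $d_3$ exchanges $x$ and $y$, so $d_3$ is traceless. The element $d_1d_2d_3$ conjugates $x$ to $x^{-1}$, so it is traceless too. Hence $\lambda=-(d_1d_2d_3)^2=1$, and $k\alpha=2l$ is even.

Move $(x,y)$ along the trefoil arc to its end at $\alpha=\frac16$. We can follow this path with an element $f$ conjugating $x$ to $y^{-1}$. Since $xy\ne1$ throughout, $f$ is never central. So we can also follow it with a unit vector $d_2$ orthogonal to the axis of $f$, and then $d_1=d_2f$ is traceless. This gives a path of admissible representations with $\lambda=1$, ending at one of the form \eqref{eq:B}. Therefore
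$$\cs=\frac{k-6}{36}+k\Big(\alpha^2-\frac1{36}\Big)=\frac{4l^2}k-\frac16 .$$

\emph{Case II: $x_0=x_1=x_2$ is not central, and $\mu_1,\mu_2$ are traceless.} If $N=3$, then $d_3=x$, and \eqref{eq:rel} shows that $\mu_1,\mu_2$ commute with $x$. This is abelian. If $N=5$, then \eqref{eq:rel} says that
$$xx_3=x_3x_4=x_4x,\qquad \mu_1x\mu_1^{-1}=\mu_2x\mu_2^{-1}=x_4 .$$
So $x,x_3,x_4$ define a representation of the trefoil group. It is irreducible, since otherwise the whole representation is abelian. This is type (D).

Up to sign, each $\mu_j$ is the unit vector bisecting the axes of $x$ and $x_4$. So $d_1=\pm d_2$, and \eqref{eq:long} reduces to the longitude of the trefoil. Hence $x^6\lambda=-1$, and $l=(k-6)\alpha$ is odd. Starting from $\theta$, adjust the signs of the $\mu_j$ by rotating them while $x=1$. Then follow abelian representations to $\alpha=\frac16$, and continue along the trefoil arc. This gives
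$$\cs=\frac k{36}+(k-6)\Big(\alpha^2-\frac1{36}\Big)=\frac{l^2}{k-6}+\frac16. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pretzel}]
Let $T=(1)$ and $k=sd_+(P(p,q,1))$, so that $k\ge4$ by \eqref{eq:qin}. Lemma \ref{lem:cs} gives $\epsilon\ge\min\{\frac4k,\frac1{k-2}\}=\frac1{k-2}$. By Proposition \ref{prop:gap}, $\frac1{2p}+\frac1{2q}\ge\frac1{k-2}$, which is the first inequality.

Let $T=(3)$, and suppose that $P(p,q,3)$ is $k$-slice with $k\ge7$. The inequality $(k-12)^2\ge0$ is equivalent to $\frac1{k-6}\ge\frac4k-\frac16$. So Lemma \ref{lem:cs} gives $\epsilon\ge\frac4k-\frac16$, and therefore
$$\frac1{2p}+\frac1{2q}+\frac16\ge\frac4k .$$
This fails for $k=7$. So the slicing degree is at least $8$, and we may take it as $k$.
\end{proof}

\subsection{Double branched covers}
Quasi-alternating knots are Floer thin and satisfy $\sigma=-2\tau$ \cite{MO}.

\begin{proof}[Proof of Theorem \ref{thm:equality}]
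Let $D$ be a disk for $K$ in $W=\CPbar{n}\setminus\operatorname{int}B^4$ with self-intersection $-k=-4\tau$. Write its class as $(a_1,\dots,a_n)$ with $a_i\ge0$.

We first show that all $a_i$ are even, by keeping one more term in Qin's proof of \eqref{eq:qin}. By \cite[Theorem 1.5]{Qin}, if the integers $\nu_i$ are odd and $0\le\sum\nu_ia_i\le k$, then $\sum(\nu_i^2-1)\ge8V_j(K)$, where $2j=k-\sum\nu_ia_i$. For thin knots $V_j\ge(\tau-j)/2$ \cite[Section 3.2]{Qin}. Take $\nu_i=a_i$ for odd $a_i$, and $\nu_i=a_i-1$ for even $a_i$. If $o$ of the $a_i$ are odd, we obtain
$$k-4j-o\ge4(\tau-j).$$
Hence $o=0$.

Let $\pi\colon\widetilde W\to W$ be the double cover branched along $D$. With $\Z/2$ coefficients there is the Smith sequence
$$\cdots\to H_i(W,D)\oplus H_i(D)\to H_i(\widetilde W)\xrightarrow{\ \pi_*\ } H_i(W,D)\to H_{i-1}(W,D)\oplus H_{i-1}(D)\to\cdots.$$
It shows that $H_1(\widetilde W;\Z/2)=H_3(\widetilde W;\Z/2)=0$, that $b_2(\widetilde W)=2n$, and that $\pi_*$ is onto $H_2(W;\Z/2)$. The $G$-signature theorem gives
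$$\sign\widetilde W=-2n+\frac k2+\sigma(K)=-2n.$$
By Donaldson's theorem \cite{Don87}, the lattice of $X\cup-\widetilde W$ is $\Z^{r+2n}$.

The transfers of the $n$ exceptional classes of $W$ are orthogonal vectors of norm $2$ in this lattice. They are independent modulo $2$, because $\pi_*$ is onto modulo $2$. So they have disjoint supports, and their orthogonal complement is $\Z^r\oplus\langle2\rangle^n$. This complement contains the lattice of $X$.
\end{proof}

\begin{remark}\label{rem:complement}
In this proof each summand $\langle2\rangle$ is spanned by a sum of two unit vectors of $\Z^{r+2n}$. The lattice of $-\widetilde W$ has finite index in the orthogonal complement of the lattice of $X$.
\end{remark}

\section{Positive knots}\label{positive}

With $p=2m-1$ and $q=2n-1$, the first inequality of Theorem \ref{thm:pretzel} reads
\begin{equation}\label{eq:double}
sd_+(K(m,n))\ge\frac{4mn-1}{m+n-1}\ge 2\min(m,n)+1 .
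\end{equation}
This also holds when $m$ or $n$ is $1$, by \eqref{eq:qin}. The middle term increases with $m$ and with $n$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Make all negative crossings positive. By \eqref{eq:crossing}, this raises $sd_+$ by at most $4c_-$. The crossing changes of Lemma \ref{lem:reduce} now go from positive to negative, so they do not raise $sd_+$. They produce $K(m',n')$ with $m'\ge m$ and $n'\ge n$. Apply \eqref{eq:double}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
The upper bound follows from \eqref{eq:crossing}. Put $k=sd_+(K)$ and $g=g(K)$. Since the Rasmussen invariant of a positive knot is $2g$, we have $k\ge2g$ by \cite[Theorem 1.3]{Qin}. So the last assertion follows from the lower bound, which we now prove.

Choose a positive diagram without nugatory crossings. Seifert's algorithm gives a surface of genus $g$ \cite{Cr}. The Seifert graph therefore has first Betti number $2g$, and it has no vertex of valence one. A vertex of valence two is a bigon with oppositely oriented sides. Suppressing these vertices leaves a graph with at most $6g-3$ edges, as in \cite{SV}. So the crossings fall into at most $6g-3$ twist regions.

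Call a twist region \emph{long} if it has more than $k$ crossings. If two long regions were interleaved, then Theorem \ref{thm:main} would give $k\ge2\lfloor(k+1)/2\rfloor+1>k$. Hence no two crossings in long regions are visited alternately.

We now use an argument of Hanaki \cite{Ha}. Among the crossings in long regions, there is one that cuts off a loop passing through none of the others. Choose the crossings on this loop so that it is descending and lies above the rest of the diagram. The loop can then be removed. Repeat until no long crossing remains, and make the remaining diagram descending.

This assigns the crossings outside the long regions so that the result is the unknot, whatever the long crossings are. Taking mirror images shows that the opposite assignment has the same property. One of the two assignments differs from the given diagram in at most half of these crossings. Therefore $u(K)\le\frac12(6g-3)k\le 3gk$.
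\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bridge}]
Put $A_j=\sum_{i\le j}a_i$ and $B_j=\sum_{i\ge j}b_i$, with $A_0=B_{g+1}=0$. Changing a positive crossing lowers an entry by one, and an interior entry $0$ merges its two neighbors into their sum.

For $1\le j\le g$, setting $b_1,\dots,b_{j-1}$ and $a_{j+1},\dots,a_g$ to zero gives $K(A_j,B_j)$. For $0\le j\le g$, setting $a_1,\dots,a_j$ and $b_{j+1},\dots,b_g$ to zero gives the unknot. Hence
$$sd_+(K)\ge sd_+(K(A_j,B_j)),\qquad u(K)\le A_j+B_{j+1}.$$
Let $j\ge1$ be the least index with $A_j\ge B_{j+1}$. Then $u(K)\le A_j+B_{j+1}\le2A_j$ and $u(K)\le A_{j-1}+B_j<2B_j$. By \eqref{eq:double}, $sd_+(K)\ge2\min(A_j,B_j)+1>u(K)$.

Finally, take $j=g$, so that $A_j=n$ and $B_j=b_g$. We get
$$\frac{4nb_g-1}{n+b_g-1}\le sd_+(K)\le4n .$$
The left side exceeds $4n-1$ exactly when $b_g\ge4n^2-5n+3$.
\end{proof}

\section{Small knots}\label{small}

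The following four propositions prove Theorem \ref{thm:small}.

\begin{proposition}
We have $sd_+(9_{35})=8$, $sd_+(7_4)\ge6$ and $sd_+(9_{10})\ge10$.
\end{proposition}

\begin{proof}
The knot $9_{35}$ is $P(3,3,3)$, so $sd_+(9_{35})\ge8$ by Theorem \ref{thm:pretzel}. Its clasp number is $2$ \cite{OS16}, which gives the upper bound $8$ recorded in \cite{Qin}.

We have $7_4=P(3,3,1)$ and $9_{10}=P(3,3,1,1,1)$. Suppose that one of them is $k$-slice with $k=2r+3$, that is, with $k=5$ or $k=9$ respectively. In Lemma \ref{lem:cs}, type (A) gives multiples of $4/k>1/3$. Modulo $4$, type (B) gives $1/3$ or $3$, and type (D) gives $1/2$ or $19/6$. So $\epsilon\ge1/3$, and equality holds in Proposition \ref{prop:gap}.

Hence some flat connection has $\mu_j\lambda_j^2=\pm1$ for $j=1,2$. Since $\lambda_j=-\mu_j^{-2}$, we get $\mu_j^3=\pm1$, so $(\operatorname{Re}\mu_j)^2\in\{\frac14,1\}$. In types (A) and (D) the $\mu_j$ are traceless, so the connection has type (B). There $\mu_1=xd_1$ and $\mu_2=d_2x$, and \eqref{eq:B} gives
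$$(\operatorname{Re}\mu_1)^2+(\operatorname{Re}\mu_2)^2=\sin^2\pi\alpha .$$
The left side is $\frac12$, $\frac54$ or $2$. Since $3\alpha$ is an integer, the right side is $0$ or $\frac34$. This is a contradiction.
\end{proof}

\begin{proposition}
The knots $9_{13}$, $9_{38}$ and $9_{49}$ are $9$-slice.
\end{proposition}

\begin{proof}
Write $a,b,c$ for the generators of the four-strand braid group, and use bars for inverses. The three knots are the closures of the following braids \cite{KA}:
$$
9_{13}:\ a^4b\bar ab^2\,(c\bar bc),\qquad
9_{38}:\ a^2b^2\bar cb\bar a\,(bc^2b),\qquad
9_{49}:\ a^2ba^2\bar c\,(b\bar ab)\,c^2 .
$$
For adjacent generators $s,t$,
$$t\bar st=(st)^3\,\bar s\bar t^{\,3}\bar s,\qquad st^2s=(st)^3\,\bar t^{\,2}.$$
Apply one of these identities to the subword in parentheses, and delete $(st)^3$. This undoes a right-handed full twist with linking number $3$. By Lemma \ref{lem:twist}, it suffices to show that each resulting knot has slicing degree zero.

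For $9_{13}$ we get $a^4b\bar ab\bar c^{\,3}\bar b$. Its closure is the connected sum of the left-handed trefoil and the closure of $a^4b\bar a$, which is the right-handed trefoil. This knot is slice.

For $9_{38}$ we get $a^2b^2\bar cb\bar a\bar c^{\,2}$. It is conjugate to $ab^2\bar cb\bar c^{\,2}$, which destabilizes to $b^2\bar cb\bar c^{\,2}$. Changing the first $\bar c$ to $c$ gives $b^2cb\bar c^{\,2}=cb$, whose closure is the unknot.

For $9_{49}$ we get $a^2ba^2\bar c\bar a\bar b^3\bar ac^2$, which is conjugate to $aba\bar c\bar b^3c^2=bab\bar c\bar b^3c^2$. After destabilization and conjugation this becomes $c^2b^2\bar c\bar b^3=c\bar bc^2\bar b^2$. Changing the first $\bar b$ to $b$ gives $cbc^2\bar b^2=b^2cb\bar b^2$, a conjugate of $cb$.

In the last two cases the slicing degree is zero by \eqref{eq:crossing}.
\end{proof}

These three knots are quasi-alternating with $\tau=2$ \cite{MO}, so by \eqref{eq:qin} it remains to exclude $sd_+=8$. In $\Z^r\oplus\langle2\rangle^n$, write $e_i$ for the generators of norm $1$ and $f_i$ for those of norm $2$. A vector of norm $2$ that pairs oddly with some vector has the form $\pm e_i\pm e_j$. We normalize vectors by signed permutations without comment.

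\begin{proposition}
Neither $9_{13}$ nor $9_{38}$ has slicing degree $8$.
\end{proposition}

\begin{proof}
We show that the embedding required by Theorem \ref{thm:equality} does not exist. In both cases $r=5$.

The knot $9_{13}$ is $K(1,1,2,2)$. Its double cover bounds the positive-definite linear plumbing with vertices $v_1,\dots,v_5$ of weights $2,2,3,2,4$, where neighbors pair to $-1$. An embedding must have
$$v_1=e_1-e_2,\qquad v_2=e_2-e_3,\qquad v_4=e_4-e_5 .$$
The vector $v_3$ involves exactly one of $e_4,e_5$, together with either $e_3$ or $-e_1-e_2$. Its norm is odd, so $v_3=-e_1-e_2-e_4$. The $e$-coordinates of $v_5$ are then $(h,h,h,-2h,1-2h)$ for some integer $h$. Its norm is even, so $h$ is odd and $v_5\cdot v_5\ge8$. This is a contradiction.

For $9_{38}$, the positive-definite Goeritz lattice \cite{GL} is the lattice of the following graph. The vertices are $v_1,v_2,w_1,w_2,s,t$. Each $v_i$ is joined to each $w_j$, and the edge $v_2w_2$ is doubled. The vertex $s$ is joined to $v_1,v_2$, and $t$ is joined to $w_1,w_2$. The norm of a vertex is its valence, and two vertices pair to minus the number of edges between them.

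Since $v_1\cdot(s+t)$ is odd, $s$ and $t$ have different supports. So $s=e_1-e_2$ and $t=e_3-e_4$. Then
$$v_1=e_2\pm(e_3+e_4)\ \text{ or }\ e_2\pm f_i,\qquad w_1=e_4\pm(e_1+e_2)\ \text{ or }\ e_4\pm f_j .$$
As $v_1\cdot w_1=-1$, exactly one of these involves an $f$. By the symmetry of the graph we may take $v_1=e_2-e_3-e_4$ and $w_1=e_4+f_1$. The vector $v_2$ has the same coefficient $h$ on $e_3$ and $e_4$, and $h$ is odd because $v_2\cdot w_1=-1$. From $v_2\cdot v_1=0$, its coefficient on $e_2$ is $2h$. So its norm is at least $6$, whereas it should be $4$.
\end{proof}

\begin{proposition}
The knot $9_{49}$ does not have slicing degree $8$.
\end{proposition}

\begin{proof}
Put $\Sigma=\Sigma(9_{49})$. The standard positive diagram has a rotational symmetry of order three. One of its checkerboard graphs has vertices $o,v_i,w_i$ for $i=1,2,3$, with edges $ov_i$ and $v_iw_i$ of weight $1$, and edges $w_iw_j$ of weight $-1$. By \cite{GL}, $\Sigma$ bounds the double cover of $B^4$ branched along a checkerboard surface, with intersection form
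$$v_i\cdot v_i=2,\qquad w_i\cdot w_i=v_i\cdot w_i=-1,\qquad w_i\cdot w_j=1\quad(i\ne j),$$
and all other pairings zero. The sign is confirmed by the Gordon--Litherland formula: this form has signature $2$, and $2-6=\sigma(9_{49})$. It presents $H_1(\Sigma)$, which has order $25$.

Contract the edges $ov_1$, $ov_3$ and $v_3w_3$. This cuts three bands of the surface and leaves a submanifold whose form is spanned by $w_1,w_2,v_2$. That form is unimodular. The new diagram has six crossings and determinant one, so it represents the unknot. The submanifold therefore has boundary $S^3$, and we replace it by a ball. The resulting filling $X$ of $\Sigma$ has as its lattice the orthogonal complement of $w_1,w_2,v_2$. This consists of the vectors
$$(3s-t)w_1+2sw_2+tw_3+(2t-s)v_1+sv_2+hv_3,\qquad s,t,h\in\Z,$$
with norm $5(s-t)^2+3t^2-2th+2h^2$. So $X$ is positive-definite, with lattice $\langle5\rangle\oplus Q$, where $Q=\left(\begin{smallmatrix}2&-1\\-1&3\end{smallmatrix}\right)$.

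Suppose that $sd_+(9_{49})=8$. In the embedding of Theorem \ref{thm:equality}, the basis of $Q$ must be $e_1-e_2$ and $e_2+f_1$. An orthogonal vector of norm $5$ must then be $e_3+f_2+f_3$. The orthogonal complement in Remark \ref{rem:complement} is thus $A_4\oplus Q\oplus\Z^{2n-6}$.

Recall from \cite[Theorem 9.6]{OSz} that $c_1(\mathfrak s)^2+b_2\le4d(\Sigma,\mathfrak s|_\Sigma)$ for every spin$^c$ structure $\mathfrak s$ on a negative-definite filling of $\Sigma$. Apply this to $\widetilde W$. Use the characteristic covector that is zero on $A_4$, takes the values $(0,1)$ on the basis of $Q$, and is $1$ on each remaining generator. It shows that some spin$^c$ structure on $\Sigma$ has $d\ge1+\frac25$.

Now apply the same inequality to $-X$. Every spin$^c$ structure extends, because the lattice has determinant $25$. The five classes of characteristic covectors of $\langle5\rangle$ contribute $1,\frac15,\frac15,-\frac15,-\frac15$ to the resulting upper bound on $d$. Those of $Q$ contribute $0,\frac25,\frac25,-\frac25,-\frac25$. In each list the first entry belongs to the self-conjugate class. So at most two spin$^c$ structures have $d\ge\frac75$, and neither is the spin structure.

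The symmetry of order three preserves $d$, so it fixes each of these spin$^c$ structures. It acts on $H_1(\Sigma)$ by permuting the indices of the generators. The coinvariants are presented by $\left(\begin{smallmatrix}2&-1\\-1&1\end{smallmatrix}\right)$, so they vanish. Hence the symmetry fixes only the spin structure, a contradiction.
\end{proof}

\begin{remark}
The case $\tau=0$ of Theorem \ref{thm:equality}, which is Brod's obstruction \cite{Brod}, gives $sd_+(8_{18})\ge1$. The Goeritz lattice has a basis $v_1,\dots,v_4$ of norm $3$, in which cyclically consecutive vectors pair to $-1$ and opposite vectors are orthogonal. In an embedding, their $\Z^4$-components would be distinct modulo $2$, with one or three nonzero entries. Two of the same kind pair evenly, so the kinds alternate. We may then assume that $v_1$ and $v_3$ have $\Z^4$-components $e_1$ and $e_2$. This forces $v_2\cdot v_4=2$, a contradiction.
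\end{remark}

\begin{table}[h]
\centering
\begin{tabular}{||c||c|c|c|c|c|c|c|c||}
\hline
$K$ & $7_4$ & $8_{18}$ & $9_5$ & $9_{10}$ & $9_{13}$ & $9_{35}$ & $9_{38}$ & $9_{49}$\\
\hline\hline
\cite{Qin} & $[5,8]$ & $[0,4]$ & $[6,8]$ & $[9,12]$ & $[8,12]$ & $[4,8]$ & $[8,12]$ & $[8,12]$\\
\hline
$sd_+(K)$ & $[6,8]$ & $[1,4]$ & $[6,8]$ & $[10,12]$ & $9$ & $8$ & $9$ & $9$\\
\hline
\end{tabular}
\medskip
\caption{The eight knots left open in \cite{Qin}}
\label{table}
\end{table}

\end{document}
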